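\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\cc{{\mathbb C}}
\def\zz{{\mathbb Z}}
\def\qq{{\mathbb Q}}
\def\pp{{\mathbb P}}
\def\mm{{\mathfrak m}}
\def\oo{{\mathcal O}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Cox}{\operatorname{Cox}}

\begin{document}

\title[Blow-ups of toric manifolds of small Picard number]
{On blow-ups of toric manifolds of small Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
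We determine, for every $n\geq 3$, the least Picard number of a
smooth projective toric $n$-fold whose blow-up at a general point
is not a Mori dream space. It is five for $n=3$ and three for
$n\geq 4$. We also prove that in Picard number three finite
generation can fail only for projective bundles of a special form.

As an application we give a toric Fano manifold whose blow-up at
a general point is not a Mori dream space and whose Picard number
is three, the least possible. We also show that Bott manifolds
with such a blow-up exist exactly in dimension at least four.
\end{abstract}

\maketitle

\section*{Introduction}
Let $X$ be a complex projective toric variety of dimension $n\geq 2$
and let $\tilde X$ be its blow-up at a point of the open orbit.
The Cox ring of $X$ is a polynomial ring~\cite{Co}, while that of
$\tilde X$ need not be finitely generated. In other words $\tilde X$
need not be a {\em Mori dream space} in the sense of~\cite{HK}.
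Deciding for which $X$ this happens is an open problem, surveyed
in~\cite{Ca}. It has received much attention since Castravet and
Tevelev~\cite{CT} used such blow-ups to prove that $\overline M_{0,k}$
is not a Mori dream space for large $k$.

If singularities are allowed, finite generation already fails in
Picard number one. The first examples are weighted projective planes.
They come from the monomial curves of Goto, Nishida and
Watanabe~\cite{GNW} through the dictionary of Cutkosky~\cite{Cu}.
Many others, also in higher dimension, were found by Gonz\'alez and
Karu~\cite{GK1,GK2} and by He~\cite{He}. The smooth examples that we
know of in the literature are resolutions of singular ones and
Losev--Manin spaces (see~\cite{CT,CLTU}), and their Picard number
is large.

In this paper we find how small the Picard number of a smooth example
can be. By a {\em toric manifold} we mean a smooth complex projective
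toric variety. Our main result is the following.

\begin{introthm}
\label{main}
Given integers $n\geq 3$ and $\rho\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\tilde X$ is a Mori dream space for every toric manifold $X$
of dimension $n$ and Picard number $\rho$;
\item either $\rho\leq 2$, or $n=3$ and $\rho\leq 4$.
\end{enumerate}
\end{introthm}

The case $\rho\leq 2$ is easy. The substance of the theorem is the case
of threefolds and the existence of examples with $\rho=3$. The latter are
confined to a rather special class.

\begin{introprop}
\label{rho3}
Let $X$ be a toric manifold of Picard number three such that $\tilde X$
is not a Mori dream space. Then $X\simeq\pp(L_0\oplus\dots\oplus L_k)$
for line bundles $L_i$ on a toric manifold of Picard number two.
Moreover there are three indices such that $L_i\otimes L_j^{-1}$
has no nonzero section for any two distinct $i,j$ among them.
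\end{introprop}

Our examples also show that positivity of $-K_X$ does not force
finite generation. Here $\pp(\cdot)$ denotes the bundle of
one-dimensional quotients.

\begin{introthm}
\label{fano}
For $r,s\geq 1$ let
\[
 X_{r,s}:=\pp\bigl(\oo(0,15)\oplus\oo(2,7)\oplus\oo(7,0)\bigr)
 \longrightarrow \pp^r\times\pp^s .
\]
The blow-up of $X_{r,s}$ at a general point is not a Mori dream space,
and $X_{r,s}$ is Fano for $r\geq 9$ and $s\geq 22$. A toric Fano manifold
of Picard number $\rho$ whose blow-up at a general point is not
a Mori dream space exists if and only if $\rho\geq 3$.
\end{introthm}

Both directions of Theorem~\ref{main} come from one reduction.
Finite generation depends only on the rays of the fan, and
a Demazure root allows us to project these rays to a lattice of
smaller rank without changing the answer. Projections of fans were used
in~\cite{CT} to transfer finite generation in one direction, and
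weighted projective spaces having a weight in the semigroup generated
by the others are treated in~\cite{He}. The projected rays need not be
the rays of a smooth fan, and we can arrange that they contain
those of $\pp(7,15,26)$, one of the planes of~\cite{GK1}. In the
opposite direction, we use the structure of smooth fans with few
rays~\cite{Ba,Kl,Re} to project either to a line or to the rays of
a surface covered by the theorem of Testa, V\'arilly-Alvarado and
Velasco~\cite{TVV}. For $n=2$ we do not determine the least Picard
number, but we show that it is $10$, $11$ or $12$.

Section~\ref{pre} attaches an algebra to any finite sequence of
lattice vectors, proves the reduction and collects what we need in
rank two. Theorem~\ref{main} and Proposition~\ref{rho3} are proved in
Section~\ref{proof}. In Section~\ref{appl} we prove Theorem~\ref{fano}
and discuss Bott manifolds and surfaces.

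\section{Preliminaries}
\label{pre}
We refer to~\cite{CLS} for toric varieties. Throughout, $N$ is a lattice,
$M$ is its dual and $\mm\subseteq\cc[M]$ is the ideal of the identity
of the torus. We put $\mm^m=\cc[M]$ for $m\leq 0$. Since the torus acts
transitively on the open orbit, we take the identity as the centre of
the blow-up, and we call $E$ the exceptional divisor. A divisor class
on $X$ and its pullback to $\tilde X$ are denoted by the same letter.

\subsection{Configurations}
A {\em configuration} is a finite sequence $V=(v_1,\dots,v_l)$ in $N$.
Its vectors may be repeated, zero or not primitive. The configuration
of a toric variety consists of the primitive generators $v_i$ of its rays,
and we write $D_i$ or $D_{v_i}$ for the corresponding invariant divisors.

\begin{definition}
Given $a\in\zz^l$, let $L(a)\subseteq\cc[M]$ be spanned by the characters
$\chi^u$ with $\langle u,v_i\rangle\geq -a_i$ for all $i$. We set
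\[
 R(V):=\bigoplus_{a\in\zz^l,\ m\in\zz}\bigl(L(a)\cap\mm^m\bigr)\,x^ay^m
 \ \subseteq\ \cc[M][x_1^{\pm1},\dots,x_l^{\pm1},y^{\pm1}].
\]
We say that $V$ is {\em of finite type} if $R(V)$ is a finitely
generated $\cc$-algebra.
\end{definition}

This is a variant of the description of the Cox ring of a blow-up
as an extended saturated Rees algebra~\cite{HKL}.

\begin{lemma}
\label{cox}
Let $X$ be a simplicial projective toric variety of dimension at least two
whose configuration $V$ generates $N$. Then $\tilde X$ is a Mori dream
space if and only if $V$ is of finite type.
\end{lemma}
\begin{proof}
We have $L(a)\cap\mm^m=H^0(\tilde X,\sum a_iD_i-mE)$. The exact sequence
$0\to M\to\zz^{l+1}\to\Cl(\tilde X)\to 0$ splits because $V$ generates $N$.
Hence $R(V)\simeq\Cox(\tilde X)\otimes\cc[M]$, and we conclude
by~\cite[Proposition~2.9]{HK}.
\end{proof}

\begin{lemma}
\label{mono}
Suppose that $V$ is of finite type and that every vector of $V'$ is a
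nonnegative integer multiple of a vector of $V$. Then $V'$ is of finite type.
\end{lemma}
\begin{proof}
It suffices to treat the deletion of a vector and the addition of a multiple.
For the first, $x_l$ belongs to $R(V)$ and
\[
 R(V)[x_l^{-1}]=R(v_1,\dots,v_{l-1})[x_l^{\pm1}].
\]
For the second, let $V'=(v_1,\dots,v_l,cv_1)$ with $c\geq 0$.
The substitution $x_1\mapsto x_1x_{l+1}^c$ defines a homomorphism
$\iota\colon R(V)\to R(V')$. Take a nonzero element $fx^ax_{l+1}^by^m$
of $R(V')$, and let $a'$ be obtained from $a$ by lowering the first
entry as far as the condition $f\in L(a')$ permits. Then $b\geq ca'_1$
and our element is
\[
 \iota(fx^{a'}y^m)\,x_1^{a_1-a'_1}\,x_{l+1}^{b-ca'_1}.
\]
So $R(V')$ is generated by $x_1$, $x_{l+1}$ and the image of $\iota$.
\end{proof}

\subsection{Roots}
The first notion below is the one of Demazure~\cite{De}.

\begin{definition}
A {\em root} of $V$ is an element $u\in M$ with $\langle u,v_i\rangle=-1$
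for one index $i$ and $\langle u,v_j\rangle\geq 0$ for $j\neq i$.
We call $v_i$ its {\em distinguished vector}. A {\em weak root} of $V$ is a
nonzero $u\in M$ with $\langle u,v_j\rangle\geq -1$ for all $j$.
\end{definition}

On a toric manifold, a root with distinguished vector $v_i$ is the same
thing as a linear equivalence
\begin{equation}
\label{rel}
 D_i\sim\sum_{j\neq i}c_jD_j,\qquad c_j\in\zz_{\geq 0},
\end{equation}
where $c_j=\langle u,v_j\rangle$.

\begin{proposition}
\label{reduce}
Let $u$ be a root of $V$ with distinguished vector $v_l$, and let $\bar V$
be the image of $(v_1,\dots,v_{l-1})$ in $N/\zz v_l$. Then $V$ is of finite
type if and only if $\bar V$ is.
\end{proposition}
\begin{proof}
We use a bar for the objects attached to $\bar V$, so that
$\bar M=v_l^\perp$ and $M=\bar M\oplus\zz u$. Put $t=\chi^{-u}$ and
$c=(\langle u,v_i\rangle)_{i<l}$. For $a\in\zz^{l-1}$ we have
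\[
 L(a,0)=\bigoplus_{j\geq 0}\bar L(a-jc)\,t^j
 =\bigoplus_{j\geq 0}\bar L(a-jc)\,(t-1)^j .
\]
The second equality holds because $c$ has nonnegative entries, so that
the spaces $\bar L(a-jc)$ decrease with $j$. A sum $\sum g_j(t-1)^j$ with
$g_j\in\cc[\bar M]$ lies in $\mm^m$ if and only if $g_j\in\bar\mm^{m-j}$
for all $j$. Therefore the part of $R(V)$ of degree zero in $x_l$ is the
polynomial ring over $R(\bar V)$ in the variable $z_1=(t-1)x^cy$.
The element $z_2=\chi^ux^{-c}x_l$ is a unit of $R(V)$ of degree one in $x_l$.
We obtain $R(V)=R(\bar V)[z_1,z_2^{\pm1}]$, which gives the statement.
\end{proof}

\begin{corollary}
\label{few}
Let $X$ be a toric manifold of Picard number $\rho$. Suppose that there
are $\rho+1$ invariant prime divisors such that every other one is linearly
equivalent to a nonnegative integer combination of them. Then
$\tilde X$ is a Mori dream space.
\end{corollary}
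\begin{proof}
If $N=0$ then $R(V)=\cc[x_1,\dots,x_l,y^{-1}]$. By
Proposition~\ref{reduce} the configuration $(1,-1)$ in $\zz$ is of finite
type, and by Lemma~\ref{mono} so is every configuration in rank one.

Each of the $n-1$ remaining divisors of $X$ gives a root, which vanishes
on the distinguished vectors of the other $n-2$ roots. Hence we can apply
Proposition~\ref{reduce} $n-1$ times, and we reach a lattice of rank one.
\end{proof}

Under the hypothesis of the corollary $\tilde X$ has a torus action of
complexity at most one, so that the conclusion also follows from~\cite{HS}.

\subsection{Configurations in rank two}
We need a sufficient condition for finite type and two examples of failure.

\begin{proposition}
\label{weak}
A configuration in a lattice of rank two which has a weak root is of
finite type.
\end{proposition}
\begin{proof}
We can assume that the weak root $u$ is primitive, and then that it is the
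first coordinate of $N=\zz^2$. Choose a smooth complete fan which has
a ray through every nonzero vector of the configuration and through
$(0,\pm1)$, and whose generators with negative first coordinate are the
vectors $(-1,b)$ for $b$ in a nonempty interval of integers. Let $Y$ be
the corresponding surface. By Lemmas~\ref{cox} and~\ref{mono} it is enough
to show that $\tilde Y$ is a Mori dream space.

The character $\chi^u$ defines a fibration $Y\to\pp^1$, with fibre class $F$
and invariant sections $S_+,S_-$. Its fibre over $\infty$ is reduced.
If $G$ is the support of the fibre over $0$, then
\[
 -K_{\tilde Y}\sim S_++S_-+G+(F-E).
\]
The class $F-E$ is effective, and $G-\varepsilon F$ is $\qq$-linearly
equivalent to an effective divisor for small rational $\varepsilon>0$.
Moreover $S_++\varepsilon F$ is big, since
$(\delta S_++\varepsilon F)^2>0$ for small $\delta>0$. Thus $-K_{\tilde Y}$
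is big. A smooth projective rational surface with big anticanonical class
has finitely generated Cox ring by~\cite[Theorem~1]{TVV}.
\end{proof}

\begin{remark}
\label{rr}
The weak roots of a toric manifold are the nonzero lattice points of its
anticanonical polytope. A smooth projective toric surface $Y$ of Picard
number $\rho$ has $h^0(-K_Y)\geq 1+K_Y^2=11-\rho$ by Riemann--Roch.
So it has a weak root if $\rho\leq 9$.
\end{remark}

\begin{corollary}
\label{pair}
Let $V$ be a configuration in rank three. Suppose that it has a root $u$,
with distinguished vector $v$, and a weak root $u'$ not proportional
to $u$ with $\langle u',v\rangle\geq 0$. Then $V$ is of finite type.
\end{corollary}
\begin{proof}
The form $u'+\langle u',v\rangle u$ vanishes on $v$ and is a weak root
of $\bar V$. Apply Propositions~\ref{reduce} and~\ref{weak}.
\end{proof}

The next statement is a case of the criteria of Gonz\'alez and
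Karu~\cite{GK1,GK2}, and $V_0$ is the configuration of $\pp(7,15,26)$.
We recall their argument, which is short in these two cases.

\begin{proposition}
\label{bad}
The following configurations are not of finite type:
\[
 V_0=\bigl((1,-2),(2,3),(-8,1)\bigr),\qquad
 V_1=\bigl((2,-3),(2,3),(-3,1),(-1,-1)\bigr).
\]
\end{proposition}
\begin{proof}
Both generate $\zz^2$. They consist of the inner normals of the polygons
$\Delta$ in the following table, where we also fix numbers $w,b,h$.
\[
\begin{array}{c|c|ccc}
 & \text{vertices of }\Delta & w & b & h\\
 \hline
 V_0 & (0,0),\ (45,-30),\ (52,26) & 52 & 26 & 105/2\\
 V_1 & (0,0),\ (3,-2),\ (4,1),\ (3,2) & 4 & 1 & 4
\end{array}
\]
Let $(Y,H)$ be the polarized surface of $\Delta$, and let $C\subseteq Y$
be the closure of the subgroup $\chi^{(0,1)}=1$. The vertical chord
of $\Delta$ through its lowest vertex has length $h$ and meets every edge.
Hence $H\sim_\qq hC$. Since $H^2=wh$, we get $H\cdot C=w$. The class
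\[
 D:=H-wE\sim_\qq h\tilde C+(h-w)E,
\]
where $\tilde C$ is the strict transform of $C$, satisfies
$D\cdot\tilde C=0$ and $D\cdot E>0$. As $h\geq w$, it is nef.

Let $f=\sum c_u\chi^u$ be a section of $kD$, with $k\geq 1$. Then $f$ is
supported on $k\Delta$ and lies in $\mm^{kw}$, so that $\sum c_uP(u)=0$
for every polynomial $P$ of degree less than $kw$. The only lattice points
of $k\Delta$ with first coordinate $0$, $1$ or $kw$ are $(0,0)$, $(1,0)$
and $(kw,kb)$. Thus
\[
 P=\bigl(kb(u_1-1)-(kw-1)u_2\bigr)\prod_{j=2}^{kw-1}(u_1-j)
\]
has degree $kw-1$ and vanishes at every lattice point of $k\Delta$ except
the origin. It follows that $c_0=0$, so the fixed point of $Y$
corresponding to the vertex $(0,0)$ is a base point of $kD$.
Hence $D$ is not semiample. Nef divisors on a Mori dream space are
semiample, and we conclude by Lemma~\ref{cox}.
\end{proof}

\section{Proof of Theorem~\ref{main}}
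\label{proof}
We first construct the examples. Then we prove finite generation in the
remaining cases.

\subsection{Toric bundles}
Let $F$ be a toric manifold with configuration $W$ in the lattice $N_F$.
Fix vectors $w_1,\dots,w_k\in N_F$ and positive integers $r_1,\dots,r_k$.
In $N=N_F\oplus\zz^{r_1}\oplus\dots\oplus\zz^{r_k}$ let
$e_{j1},\dots,e_{jr_j}$ be the standard basis of $\zz^{r_j}$, and put
\[
 e_{j0}:=w_j-e_{j1}-\dots-e_{jr_j}.
\]
Consider the cones spanned by a maximal cone of $F$ and, for each $j$,
by all but one of $e_{j0},\dots,e_{jr_j}$. They are the maximal cones of
the fan of a toric manifold $X$, which is a bundle with fibre $F$ over
$\pp^{r_1}\times\dots\times\pp^{r_k}$. Its Picard number exceeds that of $F$
by $k$. We call it the {\em $F$-bundle twisted by} $w_1,\dots,w_k$.

\begin{lemma}
\label{bundle}
The blow-up $\tilde X$ is a Mori dream space if and only if the
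configuration $(W,w_1,\dots,w_k)$ in $N_F$ is of finite type.
\end{lemma}
\begin{proof}
For $i\geq 1$ the form $-e_{ji}^*$ has value $-1$ on $e_{ji}$, value $1$
on $e_{j0}$, and vanishes on the other generators. So we can project
along all these $e_{ji}$ in turn by Proposition~\ref{reduce}. This leaves
$W$ unchanged and sends $e_{j0}$ to $w_j$.
\end{proof}

\begin{example}
\label{ex:4}
Let $F=\pp^2$, with generators $f_0=(-1,1)$, $f_1=(1,-2)$ and $f_2=(0,1)$.
Take the $F$-bundle over $\pp^r\times\pp^s$ twisted by
\begin{equation}
\label{twist}
 w_1=(2,3)=2f_1+7f_2,\qquad w_2=(-8,1)=15f_0+7f_1 .
\end{equation}
It has Picard number three and dimension $r+s+2$, which can be any integer
$n\geq 4$. Since $(f_1,w_1,w_2)=V_0$, its blow-up is not a Mori dream space,
by Lemma~\ref{bundle}, Lemma~\ref{mono} and Proposition~\ref{bad}.
\end{example}

\begin{example}
\label{ex:3}
The vectors
\[
 (1,0),\ (-8,1),\ (-1,0),\ (0,-1),\ (1,-2),\ (1,-1)
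\]
go once around the origin, and consecutive ones have determinant one.
They define a smooth surface $F$ of Picard number four. The $F$-bundle
over $\pp^1$ twisted by $(2,3)$ is a threefold of Picard number five.
The configuration of Lemma~\ref{bundle} again contains $V_0$, so the
blow-up is not a Mori dream space.
\end{example}

\subsection{Picard number at most three}
\label{small}
Let $X=\pp(L_0\oplus\dots\oplus L_k)$ be a projective bundle over a toric
manifold $B$, with tautological class $\xi$. Its invariant prime divisors
are the pullbacks of those of $B$ and $k+1$ divisors of classes
$\xi-L_0,\dots,\xi-L_k$.

A toric manifold of Picard number one is a projective space. One of Picard
number two is a bundle of the above form over a projective space,
by~\cite{Kl}. In the second case the class of every invariant prime divisor
is a nonnegative integer combination of two such classes, namely the
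pullback of a hyperplane and $\xi-L_i$, where $L_i$ has the largest degree.

In Picard number three we use Batyrev's
classification~\cite[Corollary~4.4, Theorems~5.7 and~6.6]{Ba}. It implies
that one of the following holds.
\begin{itemize}
\item[(I)] $X$ is a projective bundle as above over a toric manifold
$B$ of Picard number two.
\item[(II)] The invariant prime divisors are divided into five nonempty
groups $\Gamma_0,\dots,\Gamma_4$, and in a suitable basis of $\Cl(X)$
their classes have the form
\[
\begin{array}{ccccc}
 \Gamma_0 & \Gamma_1 & \Gamma_2 & \Gamma_3 & \Gamma_4\\
 \hline
 (1,0,0) & (1,1,-1) & (-c,1,0) & (-b-1,0,1) & (0,-1,1).
\end{array}
\]
The integers $b,c\geq 0$ depend on the divisor, and $c=0$ for at least
one divisor of $\Gamma_2$.
\end{itemize}
The three coordinates in (II) are the coefficients of the first, second and
fourth primitive relation of~\cite[Theorem~6.6]{Ba}. If $G_i$ denotes
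any divisor of $\Gamma_i$, then
\begin{equation}
\label{pent}
 G_0\sim G_1+G_4,
\end{equation}
and the classes in one group differ by integer multiples of $G_0$.

\begin{proof}[Proof of Proposition~\ref{rho3}]
In case (II) choose $G_2$ and $G_3$ with $c$ and $b$ as large as possible.
By~\eqref{pent} the divisors $G_1,\dots,G_4$ satisfy the hypothesis of
Corollary~\ref{few}. Hence we are in case (I).

Order the classes of the $L_i$ by declaring $L_i\geq L_j$ if $L_i-L_j$ is
effective. If $L_i\geq L_j$, then $\xi-L_j$ is the sum of $\xi-L_i$ and of
a nonnegative integer combination of the two classes of $B$ described
above. If there were at most two maximal classes, Corollary~\ref{few}
would apply. So there are at least three, and they are pairwise incomparable.
\end{proof}

\subsection{Threefolds of Picard number four}

\begin{proposition}
\label{three}
If $X$ is a toric manifold of dimension three and Picard number four,
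then $\tilde X$ is a Mori dream space.
\end{proposition}
\begin{proof}
Since $K_X$ is not nef, $X$ has a $K_X$-negative extremal ray. By Reid's
description of toric contractions~\cite{Re} (see also~\cite{Cas}), it is
given by a relation among at most four generators,
\[
 w_1+\dots+w_k=\sum c_iv_i,\qquad c_i\in\zz_{>0},\quad \sum c_i<k.
\]
If the right hand side is zero, then $X$ is a toric $\pp^{k-1}$-bundle.
If it has one term $c_1v_1$, then the fan of $X$ is the star subdivision at
$v_1$ of a fan containing the cone spanned by $w_1,\dots,w_k$.
Two terms are excluded by the inequality. The target of the contraction
has Picard number three, so we are left with three cases.

\medskip
a) {\em $X$ is a $\pp^1$-bundle over a smooth toric surface of Picard
number three.} The surface is of type (II), with one divisor in each group.
By~\eqref{pent} and $G_2\sim G_1+G_3+bG_0$, its five invariant curves are
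nonnegative integer combinations of $G_1,G_3,G_4$. Corollary~\ref{few}
applies to the pullbacks of these three curves and the two invariant sections.

\medskip
b) {\em $X$ is the blow-up of a toric manifold $X'$ along an invariant curve
or point.} Let $\sigma$ be the set of invariant prime divisors of $X'$
containing the centre. The new generator is the sum of their generators,
so every root of $X'$ is a weak root of $X$. The root given
by~\eqref{rel} remains a root of $X$ if $D_i\notin\sigma$, or if $c_j>0$
for some $D_j\in\sigma$. In this case we say that the relation
{\em survives}. By Corollary~\ref{pair} it suffices to find two relations of
the form~\eqref{rel} on $X'$, such that the first survives and its left
hand side does not occur in the second.

Note that if $D$ and $D'$ are distinct and linearly equivalent, then
one of $D\sim D'$ and $D'\sim D$ survives. We can always name the
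divisors so that it is the former.

If $X'$ is of type (I), it is a $\pp^1$-bundle over a Hirzebruch surface
$\mathbb F_a$. Let $D,D'$ be the pullbacks of the two invariant fibres
of $\mathbb F_a$, and $S,S'$ those of the two invariant sections.
We take the relations $D\sim D'$ and $S\sim S'+aD'$.

If $X'$ is of type (II), it has six invariant prime divisors, so one group
has two elements $D,D'$ and the others have one. We can assume
$D\sim D'+qG_0$ with $q\geq 0$. If $q=0$, we take $D\sim D'$ and the
relation~\eqref{pent}, written with divisors different from $D$.
If $q>0$, then $D$ lies in $\Gamma_2$ or $\Gamma_3$. When $G_0\in\sigma$
we take $D\sim D'+qG_0$ and~\eqref{pent}. When $G_0\notin\sigma$ we
take~\eqref{pent} and $D\sim D'+qG_1+qG_4$.

\medskip
c) {\em The relation is $w_1+w_2+w_3=2w$.} The fan of $X$ is the star
subdivision at $w$ of a complete simplicial fan $\Sigma'$ with six rays.
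The cone $\sigma$ spanned by $w_1,w_2,w_3$ has multiplicity two, and the other
maximal cones of $\Sigma'$ are smooth. A root of $\Sigma'$ takes an integer
value at least $-1/2$ on $w$, so it is a root of $X$. In the same way a weak
root of $\Sigma'$ is a weak root of $X$. There are two triangulations of
the sphere with six vertices, and we consider them in turn.

Suppose that $\Sigma'$ is combinatorially an octahedron, and let $e_i$ be the
generator opposite to $w_i$. The $e_i$ form a basis of $N$. Crossing a wall
changes the sign of the determinant of the generators of a cone.
The cones containing exactly one of the $w_i$ therefore give
$w_i=-e_i+\sum_{j\neq i}a_{ij}e_j$, and those containing exactly two give
$a_{ij}a_{ji}=0$. Finally $\sigma$ gives
\[
 -2=\det(w_1,w_2,w_3)=-1+a_{12}a_{23}a_{31}+a_{13}a_{32}a_{21}.
\]
At most one of the two products is nonzero. After renumbering we get
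$w_i=-e_i+a_ie_{i+1}$ with $a_i=\pm1$, the indices being taken modulo three.
The form $e_j^*$ has values $1,-1,a_{j-1}$ on $e_j,w_j,w_{j-1}$, and it
vanishes on the other three generators of $\Sigma'$. Thus $a_{j-1}e_j^*$
is a root whose distinguished vector is $e_j$ or $w_j$.
Corollary~\ref{pair} applies to any two of these three roots.

In the other triangulation we can name the generators $e_1,e_2,p_1,\dots,p_4$
so that the maximal cones are
\[
 \langle e_1,e_2,p_1\rangle,\quad \langle e_1,e_2,p_4\rangle,\quad
 \langle e_1,p_i,p_{i+1}\rangle,\quad \langle e_2,p_i,p_{i+1}\rangle
 \qquad (i=1,2,3).
\]
By symmetry we can assume $e_1\in\sigma$ and $p_4\notin\sigma$. Write
$p_i=(\alpha_i,\beta_i,\lambda_i)$ in the basis $e_1,e_2,-p_4$, and let
$d_i$ be the multiplicity of $\langle e_1,p_i,p_{i+1}\rangle$. Then $d_3=1$,
and $\lambda_1>0$ is the multiplicity of $\langle e_1,e_2,p_1\rangle$.
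Projecting along $e_2$ and along $e_1$ we obtain two complete fans in the
plane, which give
\[
 \alpha_i\lambda_{i+1}-\alpha_{i+1}\lambda_i=1,\qquad
 \beta_i\lambda_{i+1}-\beta_{i+1}\lambda_i=d_i .
\]
Put $\gamma_i=\beta_i-\alpha_i$. Since $p_4=(0,0,-1)$, subtracting yields
\begin{equation}
\label{gamma}
 \gamma_3=\gamma_4=0,\qquad \gamma_2\lambda_3=d_2-1,\qquad
 \gamma_1\lambda_2-\gamma_2\lambda_1=d_1-1 .
\end{equation}

We claim that there is $u\in M$ with values $-1$ on $e_1$ and $1$ on $e_2$,
whose values on the $p_i$ are all nonnegative or all nonpositive.
If $\gamma_1\gamma_2\geq 0$ we take $u=(-1,1,0)$. Suppose
$\gamma_1\gamma_2<0$. Since $d_1-1\in\{0,1\}$, the last equation
of~\eqref{gamma} forces $\lambda_2\leq 0$. The vectors
$(1,0),(\beta_1,\lambda_1),\dots,(\beta_4,\lambda_4)$ go once
counterclockwise around the origin, so $\lambda_3<0$. Hence $d_2=2$, and
consequently $d_1=\lambda_1=1$ and $\gamma_2=\gamma_1\lambda_2$. Now
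$u=(-1,1,-\gamma_1)$ has values $0,0,-\gamma_1\lambda_3,\gamma_1$ on
$p_1,\dots,p_4$, which proves the claim.

One of $\pm u$ is then a root, with distinguished vector $v\in\{e_1,e_2\}$.
In the fan of $X$ this vector is adjacent to the five other generators
of $\Sigma'$. The divisor $D_v\subseteq X$ is a smooth toric surface with
five or six rays, so by Remark~\ref{rr} it has a weak root $u'\in v^\perp$.
This is a weak root of $\Sigma'$, hence of $X$, and we conclude by
Corollary~\ref{pair}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (2). If $\rho\leq 2$, Corollary~\ref{few} applies by the discussion
at the beginning of Subsection~\ref{small}. A bundle as in
Proposition~\ref{rho3} has base and fibre of dimension at least two,
which settles the case $n=\rho=3$. The case $n=3$, $\rho=4$ is
Proposition~\ref{three}.

Conversely, Examples~\ref{ex:4} and~\ref{ex:3} show that (1) fails for
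$n\geq 4$, $\rho=3$ and for $n=3$, $\rho=5$. Blowing up a torus fixed point
raises the Picard number by one and adds a vector to the configuration.
By Lemma~\ref{mono} the new configuration is again not of finite type,
so (1) fails for all larger $\rho$.
\end{proof}

\section{Applications}
\label{appl}

\subsection{Fano manifolds}

\begin{proof}[Proof of Theorem~\ref{fano}]
By~\eqref{twist}, the coefficients of $f_0,f_1,f_2$ in the pair $(w_1,w_2)$
are $(0,15)$, $(2,7)$ and $(7,0)$. So the bundle of Example~\ref{ex:4}
is $X_{r,s}$, and its blow-up is not a Mori dream space. If $H_1,H_2$ are
the hyperplane classes of the two factors, then
\[
 -K_{X_{r,s}}=3\xi+(r-8)H_1+(s-21)H_2 .
\]
The class $\xi$ is relatively ample, and it is globally generated because
the three summands are. Hence $-K_{X_{r,s}}$ is ample for $r\geq 9$
and $s\geq 22$.

For $\rho\geq 3$ the product $X_{9,22}\times(\pp^1)^{\rho-3}$ is a Fano
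manifold of Picard number $\rho$. It is the $\pp^2$-bundle twisted by
$w_1,w_2,0,\dots,0$, so its blow-up is not a Mori dream space by
Lemma~\ref{bundle}. For $\rho\leq 2$ there is no example, by
Corollary~\ref{few}.
\end{proof}

\begin{remark}
Every primitive vector of $\zz^2$ is a generator of some fan isomorphic to that
of $\pp^2$. Hence in Example~\ref{ex:4} one can replace $\pp(7,15,26)$ with
any weighted projective plane whose blow-up is not a Mori dream space.
The manifold $X_{9,22}$ has dimension $33$. We do not claim that this
dimension is minimal among Fano examples.
\end{remark}

\subsection{Bott manifolds}
A {\em Bott manifold} of dimension $n$ is obtained from a point by
projectivizing a sum of two line bundles $n$ times. Its Picard number is $n$.

\begin{corollary}
Let $n\geq 2$. The blow-up at a general point of every Bott manifold of
dimension $n$ is a Mori dream space if and only if $n\leq 3$.
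\end{corollary}
\begin{proof}
For $n=2$ use Corollary~\ref{few}, and for $n=3$ use Theorem~\ref{main}.
For $n\geq 4$ let $F=\pp^1\times\pp^1$, with generators $\pm(1,-2)$
and $\pm(0,1)$. The $F$-bundle over $(\pp^1)^{n-2}$ twisted by
$(2,3),(-8,1),0,\dots,0$ is a Bott manifold, and the configuration of
Lemma~\ref{bundle} contains $V_0$.
\end{proof}

\subsection{Surfaces}
In dimension two we only obtain bounds.

\begin{proposition}
The least Picard number of a smooth projective toric surface whose blow-up
at a general point is not a Mori dream space is $10$, $11$ or $12$.
\end{proposition}
\begin{proof}
The lower bound follows from Remark~\ref{rr} and Proposition~\ref{weak}.
The fourteen vectors
\[
\begin{gathered}
 (1,0),\ (1,1),\ (2,3),\ (1,2),\ (0,1),\ (-1,1),\ (-2,1),\\
 (-3,1),\ (-1,0),\ (-1,-1),\ (0,-1),\ (1,-2),\ (2,-3),\ (1,-1)
\end{gathered}
\]
define a smooth surface of Picard number twelve. They include the vectors
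of $V_1$, so Lemma~\ref{mono} and Proposition~\ref{bad} give the upper bound.
\end{proof}

\end{document}
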